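\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Linear Images of Tropical Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Minkowski sum of a linear subspace and the Bergman fan of an arbitrary
matroid is shown to be pure-dimensional. This answers a question of Cid-Ruiz.
More generally, every linear image of a connected tropical manifold is pure,
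balanced and highly connected through codimension one. The proof rests on a
Bertini theorem in which realizability is replaced by a local Hodge index
condition. For two-dimensional fans that condition is equivalent to the purity
of all linear images of all tropical modifications.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a loopless matroid on $n$ elements, let $\Sigma_M\subset\R^n$ be its
\emph{Bergman fan}, and let $V\subset\R^n$ be a linear subspace. The Minkowski
sum $\Sigma_M+V$ is the union of the cones $\sigma+V$, where $\sigma$ runs over
the facets of $\Sigma_M$. These cones may have many different dimensions. The
sum is \emph{pure} if those of largest dimension cover all the others.

Suppose that $M$ is realizable over $\C$ and that $V$ is rational. By a theorem
of Dickenstein, Feichtner and Sturmfels \cite[Theorem 3.1]{DFS}, the set
$\Sigma_M+V$ is then the tropicalization of an irreducible variety. It is
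therefore pure \cite{BG} and connected through codimension one
\cite{BJSST,CP}. This argument is not available for matroids that are
realizable over no field, and almost all matroids are of that kind \cite{Ne}.

Following He \cite{He}, a tropical variety $X$ is called
\emph{translation-admissible} if $X+V$ is pure for every rational subspace $V$.
For such $X$ the positivity of tropical multidegrees is governed by dimensions
of projections, as it is for irreducible varieties. Cid-Ruiz \cite{CR} proved
that the augmented Bergman fan of a polymatroid has pure projections onto its
coordinate blocks, and asked whether it is translation-admissible
\cite[Question 1.3]{CR}. The answer is yes, and neither rationality nor the fan
structure is needed:

\begin{theorem}\label{thm:sum}
Let each of $X_1,\dots,X_s\subset\R^n$ be the Bergman fan of a loopless matroid,
the augmented Bergman fan of a polymatroid, or the tropical linear space of a
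loopless valuated matroid. For every linear subspace $V\subset\R^n$, the sum
$X_1+\dots+X_s+V$ is pure, and it is the support of a tropical variety.
\end{theorem}

The property of matroids that we use is the Hodge index theorem of Adiprasito,
Huh and Katz \cite{AHK}, in the form isolated by Ross \cite{Ro} under the name
\emph{Lorentzian fan}. We call a tropical variety \emph{locally Lorentzian} if
its local cone at every point is such a fan. Every tropical manifold in $\R^n$
is locally Lorentzian.

Our main result also describes how the facets of the image fit together. A pure
polyhedral complex is \emph{$q$-connected through codimension one} if the
following holds for every set $\cG$ of fewer than $q$ facets: any two facets
outside $\cG$ are joined by a sequence of facets in which consecutive members
share a ridge that lies in no member of $\cG$. For $q=1$ this is ordinary
connectivity through codimension one.

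\begin{theorem}\label{thm:main}
Let $X\subset\R^n$ be a connected, locally Lorentzian tropical variety, and let
$\pi:\R^n\to\R^k$ be any linear map. Put $Y=\pi(X)$ and $d=\dim Y$.
\begin{enumerate}
\item[(a)] The set $Y$ is pure, and it is the support of a tropical variety.
\item[(b)] Every finite polyhedral complex with support $Y$ is
$(d-\ell)$-connected through codimension one, where $\ell$ is the dimension of
the lineality space of its cells.
\end{enumerate}
\end{theorem}

For tropicalizations of irreducible varieties, the statement in (b) is due to
Maclagan and Yu \cite{MY} in characteristic zero and to Gandini et al.\
\cite{G+} in general. Their proofs go through Bertini theorems for subtori, and
so they require an algebraic variety and rational data. Combinatorial proofs
were given for the fine subdivision of a Bergman fan \cite{MY} and for skeleta
of normal fans of polytopes \cite{HY}. Theorem \ref{thm:main} applies to all
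connected tropical manifolds, to all of their real linear images, and to all
polyhedral structures on these.

The idea is to slice $X$ by preimages of hyperplanes until its image is a curve,
where purity amounts to connectedness. Induction on hyperplane sections is the
strategy of \cite{BJSST,CP,MY}, and the device of choosing a hyperplane that
misses one of the removed facets is taken from \cite{MY}. The new step is
Theorem \ref{thm:bertini}, which keeps the slices connected with no algebraic
variety at hand. Its proof is modeled on the classical argument that a nef and
big divisor on a surface is connected.

Section \ref{sec:div} collects the intersection theory we need. In
Section \ref{sec:bertini} we pass from the local Hodge index condition to a
global inequality and deduce the Bertini theorem. Section \ref{sec:pure}
contains the proofs of Theorem \ref{thm:main}(a) and Theorem \ref{thm:sum}, and
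Section \ref{sec:remove} that of Theorem \ref{thm:main}(b). In
Section \ref{sec:converse} we show that purity in turn characterizes the
Lorentzian property of two-dimensional fans.

\section{Tropical varieties and their divisors}\label{sec:div}

All polyhedral complexes are finite, and they need not be rational. We write
$T\sigma$ for the linear space parallel to a polyhedron $\sigma$. If
$\dim\sigma=r$, a \emph{weight} on $\sigma$ is an expression $m|\xi|$ with
$m\in\R$ and $0\ne\xi\in\bigwedge^rT\sigma$, subject to $|c\xi|=|c|\,|\xi|$. It is
\emph{positive} if $m>0$. A weight on a point is a real number. For rational
$\sigma$, the usual notion is recovered by letting $\xi$ be the wedge product of
a lattice basis.

Consider a pure $r$-dimensional complex with weighted facets, and a ridge $\tau$.
Choose $0\neq\nu\in\bigwedge^{r-1}T\tau$. For each facet $\sigma\supset\tau$
choose $u_\sigma\in T\sigma$ pointing from $\tau$ into $\sigma$, and write the
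weight of $\sigma$ as $m_\sigma|u_\sigma\wedge\nu|$. The complex is a
\emph{cycle} if, at every ridge,
\begin{equation}\label{eq:balance}
u\;:=\;\sum_{\sigma\supset\tau}m_\sigma u_\sigma\;\in\;T\tau .
\end{equation}
Cycles are taken up to subdivision and up to facets of weight zero. A cycle is
\emph{effective} if no weight is negative. A \emph{tropical variety} is a nonzero
effective cycle, and we use the same letter for its support. The \emph{degree} of
a $0$-cycle is the sum of its weights.

Let $X\subset\R^n$ be a tropical variety of dimension $r$. A function $\phi$ on
$X$ is \emph{piecewise affine} if it is affine on each cell of some subdivision.
For a cycle $Z$ supported in $X$, the product $\phi\cdot Z$ assigns to a ridge
$\tau$ of a suitable subdivision of $Z$ the weight
\begin{equation}\label{eq:product}
\Bigl(\,\sum_{\sigma\supset\tau}m_\sigma\,d\phi_\sigma(u_\sigma)
-d\phi_\tau(u)\Bigr)\,|\nu| .
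\end{equation}
Here $d\phi_\sigma$ is the linear part of $\phi$ on $\sigma$. The product is a
cycle, it is bilinear, it vanishes if $\phi$ is affine on $\R^n$, and
$\phi\cdot\psi\cdot Z=\psi\cdot\phi\cdot Z$. These are local statements; see
\cite{AR}, and \cite[\S2]{Ro} for the irrational case.

A \emph{divisor} $D$ on $X$ is given by a finite open cover $\{U_\alpha\}$ and
piecewise affine functions $\phi_\alpha$ on $X$, its \emph{local equations}, such
that $\phi_\alpha-\phi_\beta$ is locally on $U_\alpha\cap U_\beta$ the restriction
of an affine function. The cycles $\phi_\alpha\cdot Z$ glue to a cycle
$D\cdot Z$. We call $D$ \emph{convex} if its local equations are restrictions of
convex functions on $\R^n$. For divisors $D_1,\dots,D_r$ we abbreviate
$\deg(D_1\cdots D_r\cdot X)$ to $\deg(D_1\cdots D_r)$. We also write
$f^+=\max(f,0)$.

Given finitely many divisors on $X$, we choose a subdivision as follows. Take a
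finite arrangement of affine hyperplanes, including the coordinate hyperplanes,
such that $X$ is a union of cells on which all local equations are affine.
Homogenize with a new coordinate $t$ and add the hyperplane $t=0$. The resulting
fan in $\R^{n+1}$ is the normal fan of a zonotope. Its barycentric subdivision is
a simplicial fan $\Delta$, which is again the normal fan of a polytope. Slicing at
$t=1$ gives a subdivision $\cT$ of $\R^n$ into pointed polyhedra, and the support
function of that polytope gives a convex function $A$ on $\R^n$. For every cell
$\tau$ of $\cT$ there is an affine function $a$ with
\begin{equation}\label{eq:strict}
A\ge a\quad\text{on }\R^n,\qquad\text{with equality exactly on }\tau .
\end{equation}
We say that $(\cT,A)$ is \emph{adapted} to the given divisors.

\begin{lemma}\label{lem:basic}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] If $D$ is convex and $Z$ is effective, then $D\cdot Z$ is effective.
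\item[(b)] Let $Z\ne0$ be an effective $j$-cycle made of cells of $\cT$. Then
$A\cdot Z$ has positive weight on every $(j-1)$-cell of $\cT$ in the support of
$Z$. In particular $\deg(A^j\cdot Z)>0$.
\item[(c)] If $g$ is a bounded piecewise affine function on $X$, then
$\deg(gD_2\cdots D_r)=0$ for all divisors $D_2,\dots,D_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), subtract from a local equation an affine function that supports it at a
relative interior point of $\tau$. Then $d\phi_\tau=0$ and all other terms in
\eqref{eq:product} are nonnegative. For (b), subtract the function $a$ in
\eqref{eq:strict}; now $d\phi_\sigma(u_\sigma)>0$. The last claim in (b) follows
by iteration, since a pointed polyhedron has faces of all smaller dimensions.
For (c), put $C=D_2\cdots D_r\cdot X$. The degree of $g\cdot C$ is the weighted sum
of the outgoing slopes of $g$ at all endpoints of all edges of $C$. The two
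contributions of a bounded edge cancel, and $g$ has slope zero on unbounded edges.
\end{proof}

We next recall the definition from \cite{Ro}. A conewise linear function on a
simplicial fan is \emph{strictly convex} if, for each cone $\tau$, it can be
changed by a linear function so as to vanish on $\tau$ and be positive on the
remaining rays of the cones containing $\tau$. The fan is \emph{quasiprojective}
if it has such a function. A quasiprojective simplicial fan with positive
balanced weights is \emph{Lorentzian} if, on each of its stars of dimension
$j\ge2$ (the fan itself included) and for all strictly convex $A_3,\dots,A_j$ on
that star, the form
\[
(\phi,\psi)\;\longmapsto\;\deg(\phi\,\psi\,A_3\cdots A_j)
\]
on conewise linear functions has exactly one positive eigenvalue. The condition
is vacuous in dimensions $0$ and $1$, and it is preserved by injective linear maps.

\begin{theorem}[Ross \cite{Ro}]\label{thm:ross}
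\leavevmode
\begin{enumerate}
\item[(a)] If one quasiprojective simplicial fan structure on a tropical variety
is Lorentzian, then so is every other one, rational or not.
\item[(b)] Stars and products of Lorentzian fans are Lorentzian.
\item[(c)] The Bergman fan of every loopless matroid is Lorentzian.
\end{enumerate}
\end{theorem}

Part (c) goes back to \cite{AHK}, and closely related results appear in
\cite{ADH,BL}. By (a), it makes sense to ask whether the \emph{local cone}
\[
X_x\;=\;\{v\in\R^n: x+\epsilon v\in X\text{ for all small }\epsilon>0\},
\]
with the weights inherited from $X$, is Lorentzian. We call $X$ \emph{locally
Lorentzian} if this is so for all $x\in X$. Three families of examples will be used.

\smallskip\noindent
{\bf (1)} A {\bf Lorentzian fan} is locally Lorentzian, since each local cone is
the product of a star and a linear space. This covers Bergman fans and linear
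subspaces. It also covers the augmented Bergman fan of a polymatroid. That fan
has the same support as the augmented Bergman fan of a matroid, the
multisymmetric lift \cite[\S3]{EL}. The latter has the support of the Bergman fan
of the free coextension, taken modulo $(1,\dots,1)$ \cite[\S5]{EHL}.

\noindent
{\bf (2)} A {\bf tropical manifold} in $\R^n$ is a tropical variety whose local
cones are linearly isomorphic to Bergman fans. The tropical linear space of a
loopless valuated matroid is a connected tropical manifold \cite{Sp}.

\noindent
{\bf (3)} A {\bf product} of connected, locally Lorentzian tropical varieties is
again one.

\section{From the Hodge index inequality to connected slices}\label{sec:bertini}

Throughout this section $X\subset\R^n$ is a connected, locally Lorentzian tropical
variety of dimension $r\ge2$. We first make the local condition global. The
method, which corrects a divisor by solving a Laplace equation on a graph, follows
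Cartwright's treatment of tropical surfaces \cite{Ca}. For an adapted pair
$(\cT,A)$ we set
\[
Q(D,E)\;=\;\deg(D\,E\,A^{r-2}).
\]

\begin{proposition}\label{prop:hodge}
Let $(\cT,A)$ be adapted to a divisor $D$ on $X$. If $Q(D,A)=0$, then
$Q(D,D)\le0$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the graph formed by the vertices and bounded edges of $\cT$ in
$X$. Any two vertices of a cell span an edge, and two cells that meet have a
common vertex. Since $X$ is connected, so is $\Gamma$. By Lemma
\ref{lem:basic}(b), the curve $A^{r-1}\cdot X$ has weight $c_{vw}|w-v|$ on an edge
$vw$ of $\Gamma$, where $c_{vw}=c_{wv}>0$.

For divisors that are affine on the cells of $\cT$, write $Q=\sum_vQ_v$, where
$Q_v$ records the weight at the vertex $v$. Every real function $g$ on the
vertices of $\Gamma$ extends to a bounded function on $X$ that is affine on cells.
To see this, take the conewise linear function on $\Delta$ with value $g(v)$ at
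$(v,1)$ and value $0$ on all other rays. For this extension
\[
Q_v(g,A)\;=\;\sum_{vw\in\Gamma}c_{vw}\,\bigl(g(w)-g(v)\bigr).
\]
This is the Laplacian of a connected graph with positive edge weights. Its image
consists of all vectors with coordinate sum zero. As $\sum_vQ_v(D,A)=0$, we can
choose $g$ so that $E=D+g$ satisfies $Q_v(E,A)=0$ for every $v$.

The cells at $v$ give a simplicial fan structure on $X_v$, and $A$ is strictly
convex on it by \eqref{eq:strict}. This fan is Lorentzian by Theorem
\ref{thm:ross}(a). Thus $Q_v$ has exactly one positive eigenvalue. Since
$Q_v(A,A)>0$ and $Q_v(E,A)=0$, we get $Q_v(E,E)\le0$. Summing over $v$ and using
Lemma \ref{lem:basic}(c) gives $Q(D,D)=Q(E,E)\le0$.
\end{proof}

An affine function $f$ \emph{cuts} a polyhedron if it takes both signs on it. We
call $f$ \emph{general} for a finite family of polyhedra if each member is either
cut by $f$, or disjoint from the zero sets of all affine functions sufficiently
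close to $f$. This is an open condition, and it holds outside finitely many
hyperplanes in the space of affine functions. Indeed, if a polyhedron equals
${\rm conv}(p_i)+{\rm cone}(u_j)$ with all $u_j\ne0$, then it suffices that none
of the numbers $f(p_i)$ and $df(u_j)$ be zero.

Fix a polyhedral complex $\cX$ underlying $X$. We can now state the Bertini theorem.

\begin{theorem}\label{thm:bertini}
Let $\pi:\R^n\to\R^k$ be a linear map with $\dim\pi(X)\ge2$, and let $f$ be an
affine function on $\R^k$ that is general for $\{\pi(\sigma):\sigma\in\cX\}$. Then
\[
X_f\;=\;\{x\in X: f(\pi(x))=0\}
\]
is the support of a connected, locally Lorentzian tropical variety of dimension
$r-1$.
\end{theorem}

\begin{proof}
Put $h=f\circ\pi$, and let $F_1,\dots,F_s$ be the connected components of $X_f$.
We first show that $s=1$.

Choose a facet $\sigma_0$ with $\dim\pi(\sigma_0)\ge2$ and a point $p$ in its
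relative interior. Perturbing $f$ in two ways, we obtain affine functions
$h_1=f_1\circ\pi$ and $h_2=f_2\circ\pi$ whose linear parts are independent on
$T\sigma_0$. Since $f$ is general, we may assume that both cut every cell that $h$
cuts and have no zero on any other cell. Let $(\cT,A)$ be adapted to the four
functions $h_j^+$ and $(h_j-h_j(p))^+$.

The cycle $(h_1-h_1(p))^+\cdot(h_2-h_2(p))^+\cdot X$ is effective, and it is
nonzero near $p$. The differences $h_j^+-(h_j-h_j(p))^+$ are bounded. Hence Lemma
\ref{lem:basic} gives $Q(h_1^+,h_2^+)>0$ and $Q(h_j^+,h_j^+)\ge0$. For
$\phi=h_1^++h_2^+$ we conclude that
\begin{equation}\label{eq:big}
Q(\phi,\phi)\;>\;0 .
\end{equation}

Let $U_i$ be the union of the relative interiors of the cells of $\cX$ that meet
$F_i$. Its complement is a subcomplex, so $U_i$ is open in $X$. A cell meets $X_f$
in a convex set, so the sets $U_i$ are pairwise disjoint. By the choice of $h_1$
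and $h_2$, they cover the closed set $W=\{x\in X:h_1(x)h_2(x)=0\}$. Therefore each
$W_i=W\cap U_i$ is closed. The function $\phi$ is locally affine outside $W$, and
so \eqref{eq:big} shows that $s\ge1$.

Let $D_i$ be the convex divisor with local equation $\phi$ on $U_i$ and local
equation $0$ on $X\setminus W_i$. Then $D_1+\dots+D_s$ and $\phi$ differ locally by
affine functions. We claim that
\begin{equation}\label{eq:three}
Q(D_i,D_j)=0\ \ (i\ne j),\qquad Q(D_i,D_i)\ge0,\qquad Q(D_i,A)>0 .
\end{equation}
The first relation holds because $D_j\cdot X$ is supported in $W_j$, near which
$D_i$ has local equation $0$. The second follows from convexity. For the third,
note that $U_i$ contains the relative interior of a facet that is cut by $h_1$.
Thus the effective cycle $D_i\cdot X$ is nonzero, and Lemma \ref{lem:basic}(b)
applies.

By \eqref{eq:big} and \eqref{eq:three} we may assume $Q(D_1,D_1)>0$. Suppose that
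$s\ge2$. Then $D=D_2-\lambda D_1$ satisfies $Q(D,A)=0$ for some $\lambda>0$, while
\[
Q(D,D)\;=\;Q(D_2,D_2)+\lambda^2Q(D_1,D_1)\;>\;0 .
\]
This contradicts Proposition \ref{prop:hodge}. Hence $s=1$.

It remains to describe $X_f$ locally. Every cell that meets $X_f$ is cut by $h$,
and so is every facet containing that cell. Thus $X_f$ is the support of the
tropical variety $h^+\cdot X$. Let $x\in X_f$ lie in the relative interior of the
cell $\tau$, and choose $v\in T\tau$ with $dh(v)=1$. Then
\[
X_x\;=\;\R v\oplus(X_f)_x .
\]
By \eqref{eq:product} this is a product of weighted fans, where $\R v$ has weight
$|v|$. Choose a quasiprojective simplicial structure on $(X_f)_x$, and divide
$\R v$ into two rays. The product structure on $X_x$ is Lorentzian by Theorem
\ref{thm:ross}(a), and $(X_f)_x$ is its star at the ray through $v$. So $(X_f)_x$
is Lorentzian.
\end{proof}

\begin{example}
Transversality alone would not suffice in Theorem \ref{thm:bertini}. Let
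$X=L\times\R\subset\R^3$, where $L$ is the tropical line with rays $e_1$, $e_2$
and $-e_1-e_2$, and let $\pi$ be the identity. The zero set of $f=x_1+x_2-1$ meets
$X$ transversally in two parallel lines. This $f$ is not general, because it has
no zero on the cell $\{0\}\times\R$ while nearby functions cut that cell.
\end{example}

\section{Purity of linear images}\label{sec:pure}

In this section and the next, $X$, $\pi$, $Y$ and $d$ are as in Theorem
\ref{thm:main}. Being a finite union of polyhedra, $Y$ is the support of a
polyhedral complex. Let $\cY$ be any such complex.

Suppose that $d\ge2$. From now on, \emph{general} means general both for the cells
of $\cY$ and for the images of the cells of $\cX$. Let $H$ be the zero set of a
general function $f$. The cells of $\cY$ that meet $H$ are those cut by $f$, and
any cell containing one of them is cut as well. The map
\begin{equation}\label{eq:slice}
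P\;\longmapsto\;P\cap H
\end{equation}
is an isomorphism from the poset of these cells onto the poset of nonempty cells
of a complex $\cY_f$, and it lowers dimensions by one. The support of $\cY_f$ is
$\pi(X_f)$. By Theorem \ref{thm:bertini}, it is again a linear image of a
connected, locally Lorentzian tropical variety.

\begin{proposition}\label{prop:pure}
The complex $\cY$ is pure and connected through codimension one.
\end{proposition}

\begin{proof}
We use induction on $d$. For $d\le1$ both claims hold because $Y$ is connected.
Let $d\ge2$, let $P$ be any maximal cell, and let $P'$ be a cell of dimension $d$.
Connectedness gives $\dim P\ge1$. Choose distinct relative interior points of $P$
and $P'$ so that the line through them does not contain $P$. This is possible
because $\dim P'\ge2$. A generic affine function vanishing on this line vanishes
identically on neither cell, and hence it cuts both. A small perturbation $f$ of
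it is general and still cuts both.

The complex $\cY_f$ has dimension $d-1$, and $P\cap H$ is one of its maximal
cells. By induction $\dim(P\cap H)=d-1$, so $\dim P=d$. Also by induction,
$P\cap H$ and $P'\cap H$ are joined by a sequence of facets and ridges of $\cY_f$.
By \eqref{eq:slice} this sequence lifts to $\cY$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
It remains to construct the weights. Let $r=\dim X$, choose an adapted pair
$(\cT,A)$, and put $Z=A^{r-d}\cdot X$. By Lemma \ref{lem:basic}(b), this is a
tropical variety supported on the whole $d$-skeleton of $\cT$ in $X$.

We claim that $\pi(Z)=Y$. Let $y\in\pi(\sigma)$ for a cell $\sigma\subset X$ of
$\cT$. The polyhedron $\sigma\cap\pi^{-1}(y)$ is pointed, so it has a vertex $x$.
The map $\pi$ is injective on the smallest face of $\sigma$ containing $x$. That
face thus has dimension at most $d$, and $x\in Z$.

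We now push $Z$ forward in the usual way \cite{AR}. After subdividing, we may
assume that $\pi$ maps each cell of $Z$ onto a cell of $\cY$. Give a facet $P$ of
$\cY$ the weight $\sum m|\pi\xi|$, summed over the facets of $Z$ that map onto
$P$, where $m|\xi|$ denotes their weights. The sum is nonempty, hence positive.
Let $R$ be a ridge of $\cY$, and fix $0\ne\nu\in\bigwedge^{d-1}TR$. For each ridge
$\tau$ of $Z$ that maps onto $R$, write down \eqref{eq:balance} using the lift of
$\nu$ to $\tau$, and apply $\pi$. The facets on which $\pi$ is not injective
contribute vectors in $TR$. Summing over $\tau$ gives \eqref{eq:balance} at $R$.
We have obtained a tropical variety supported on the union of the $d$-cells of
$\cY$. By Proposition \ref{prop:pure}, this union is $Y$.
\end{proof}

\begin{remark}\label{rem:weights}
By \eqref{eq:balance}, the weights of a tropical variety are constant on the
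facets of any complex with the same support, and every ridge of that complex lies
in at least two facets. If the cells have rational slopes, then \eqref{eq:balance}
is a rational linear system in the lattice multiplicities. It has a positive real
solution, and so it has a positive integer solution. Thus for rational $X$ and
$\pi$, the set $Y$ supports a tropical variety in the sense of \cite{CR,He}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
By the examples (1), (2) and (3) in Section \ref{sec:div}, the product
$X_1\times\dots\times X_s\times V$ is connected and locally Lorentzian. Apply
Theorem \ref{thm:main}(a) to the addition map.
\end{proof}

The image of $Y$ under a further linear map is again covered by Theorem
\ref{thm:main}. This gives $Y$ an analogue of the algebraic matroid of an
irreducible variety. The deduction from purity is the one in \cite[\S2]{CR}. Let
$p_S:\R^k\to\R^S$ be the coordinate projection.

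\begin{corollary}
The function $S\mapsto\dim p_S(Y)$ is the rank function of a matroid on
$\{1,\dots,k\}$.
\end{corollary}

\begin{proof}
Only submodularity needs an argument. Since $p_{S\cup S'}(Y)$ is pure, it has a
cell $P$ of full dimension with $\dim p_{S\cap S'}(P)=\dim p_{S\cap S'}(Y)$. Linear
algebra in $TP$ gives
$\dim P+\dim p_{S\cap S'}(P)\le\dim p_S(P)+\dim p_{S'}(P)$. The right side is at
most $\dim p_S(Y)+\dim p_{S'}(Y)$.
\end{proof}

For $Y=\Sigma_{M_1}+\dots+\Sigma_{M_s}$ with all $M_i$ realizable over $\C$, this
is the algebraic matroid of a Hadamard product of linear spaces, by
\cite[Theorem 3.1]{DFS}. Those matroids are studied in \cite{ADT}. The corollary
extends the construction to arbitrary loopless $M_i$.

The next example shows that high connectivity of $X$ cannot take the place of the
Lorentzian hypothesis.

\begin{example}\label{ex:pentagon}
Let $X\subset\R^5$ be the union of the five coordinate planes
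$\R e_i+\R e_{i+1}$, $i\in\Z/5$, each with multiplicity one. As a fan with twenty
quadrants it is $2$-connected through codimension one. Forgetting the second and
fifth coordinates maps $X$ onto $\R e_1\cup(\R e_3+\R e_4)$, which is not pure. The
intersection form of $X$ is the adjacency matrix of a pentagon with doubled
vertices. It has the three positive eigenvalues $4$, $\sqrt5-1$ and $\sqrt5-1$.
\end{example}

\section{Removing facets}\label{sec:remove}

It may happen that every hyperplane cutting two given facets also meets a third.
For this reason we consider the whole space of hyperplanes that miss the third
facet, and we use that this space is connected. We begin with a standard fact.

\begin{lemma}\label{lem:negative}
An affine function $f$ that is not constant on $Y$ takes a negative value on $Y$.
\end{lemma}

\begin{proof}
Since $Y$ is connected, $f$ is not constant on some facet. Thus $f-c$ cuts that
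facet for some $c\in\R$. We apply Lemma \ref{lem:basic} to the tropical variety
$Y$, with a pair $(\cT,A)$ adapted to $f^+$ and $(f-c)^+$. It gives
\[
\deg(f^+A^{d-1})\;=\;\deg\bigl((f-c)^+A^{d-1}\bigr)\;>\;0 .
\]
Hence $f^+$ does not agree on $Y$ with the affine function $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
All cells of the connected complex $\cY$ have the same lineality space. After
composing $\pi$ with the quotient by this space, we may assume that $\ell=0$, so
that all cells are pointed. We use induction on $d$. Let $\cG$ be a set of at most
$d-1$ facets. The case $\cG=\emptyset$ is Proposition \ref{prop:pure}. So let
$d\ge2$, and fix $F\in\cG$.

Let $K$ be the set of affine functions on $\R^k$ that are positive at the vertices
of $F$ and whose linear part is positive on the extreme rays of the recession cone
of $F$. This is a nonempty open convex set, and its members are positive on $F$.
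Let $B$ be the set of affine functions that are constant on $Y$ or vanish
identically on a cell of positive dimension. It is a finite union of linear
subspaces of codimension at least two. Hence $K\setminus B$ is open and connected.

\smallskip\noindent
\emph{Claim 1. Every facet $P\ne F$ is cut by a member of $K\setminus B$.}

Let $p$ be a relative interior point of $P$. Since $p\notin F$, there is an affine
function that is positive on $F$ and negative at $p$. After adding a small generic
member of $K$, it lies in $K$ and is not constant on $P$. After adding a positive
constant, it also vanishes at $p$, so it cuts $P$. A small perturbation avoids $B$.

\smallskip\noindent
\emph{Claim 2. Every $f\in K\setminus B$ cuts a facet outside $\cG$.}

Suppose that $f$ cuts no facet. On each facet we then have $f\ge0$ or $f\le0$, but
not both. The first case occurs for $F$, and the second occurs by Lemma
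\ref{lem:negative}. By Proposition \ref{prop:pure}, two facets of different kinds
share a ridge. The function $f$ vanishes on this ridge, contrary to $f\notin B$.
So $f$ cuts a facet $P$, and $P\ne F$. This proves the claim for $d=2$.

Let $d\ge3$, and let $H$ be the zero set of $f$. The pointed polyhedron $P\cap H$
has dimension $d-1$, so it has at least $d-1$ facets. Each of them equals
$R\cap H$, where $R$ is a face of $P$ whose relative interior meets $H$. Since
$\dim R\ge d-2\ge1$ and $f\notin B$, the face $R$ is cut by $f$. It is therefore a
ridge. By Remark \ref{rem:weights}, $R$ lies in a second facet of $\cY$, which is
also cut by $f$. Distinct ridges of $P$ lead to distinct facets, because two facets
meet in a common proper face. Together with $P$, we have found $d$ facets cut by
$f$. One of them lies outside $\cG$.

\smallskip
Call two facets outside $\cG$ equivalent if they are joined by a sequence as in
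the definition of $q$-connectivity. For an equivalence class $\mathcal E$, let
$K_{\mathcal E}$ be the set of functions in $K\setminus B$ that cut some member of
$\mathcal E$. These sets are open. They are nonempty by Claim 1, and they cover
$K\setminus B$ by Claim 2.

They are also pairwise disjoint. Indeed, if $K_{\mathcal E}$ meets
$K_{\mathcal E'}$, then some general $f\in K$ cuts facets $P\in\mathcal E$ and
$P'\in\mathcal E'$. The complex $\cY_f$ has pointed cells and dimension $d-1$.
Since $f$ has no zero on $F$, at most $d-2$ of its facets come from $\cG$. By
induction, $P\cap H$ and $P'\cap H$ are joined through ridges that lie in none of
these facets. Lifting by \eqref{eq:slice} shows that $\mathcal E=\mathcal E'$.

As $K\setminus B$ is connected, there is at most one equivalence class.
\end{proof}

\section{Modifications and a converse for surfaces}\label{sec:converse}

The Hodge index inequality fails for some tropical fans, as was shown by Babaee
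and Huh \cite{BH}, and translation-admissibility does not imply it
\cite[\S4]{CR}. We show that, for two-dimensional fans, the implication holds
once tropical modifications are taken into account.

Let $\psi$ be a piecewise affine function on a tropical variety $X\subset\R^n$
such that $\psi\cdot X$ is effective. The \emph{modification} of $X$ along $\psi$
is the tropical variety in $\R^{n+1}$ that consists of the graph of $\psi$ and the
vertical cells
\[
\{(x,t): x\in\tau,\ t\le\psi(x)\},\qquad\tau\text{ a facet of }\psi\cdot X .
\]
The weights on the graph are lifted from $X$. If $\tau$ has weight $m|\nu|$, then
the vertical cell over it has weight $m|\nu\wedge e_{n+1}|$. The balancing
condition follows from \eqref{eq:product}; see \cite{AR}.

\begin{theorem}\label{thm:converse}
A two-dimensional tropical fan $X$ is Lorentzian if and only if every linear image
of every iterated modification of $X$ is pure.
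\end{theorem}

\begin{proof}
We first write the intersection form as a matrix. Choose a simplicial fan
structure on a two-dimensional tropical fan, with ray generators $u_i$. It is
quasiprojective, since the conewise linear function with values $\|u_i\|$ is
strictly convex. For $i\ne j$, let $q_{ij}|u_i\wedge u_j|$ be the weight of the
cone spanned by $u_i$ and $u_j$, with $q_{ij}=0$ if there is no such cone. By
\eqref{eq:balance} there are unique numbers $q_{ii}$ with
\begin{equation}\label{eq:matrix}
\sum_jq_{ij}u_j\;=\;0\qquad\text{for all }i .
\end{equation}
Identify a conewise linear function $\phi$ with its vector of values
$\phi_i=\phi(u_i)$. By \eqref{eq:product}, its product with the fan has weight
$(q\phi)_i|u_i|$ on the $i$-th ray. So $q$ is the matrix of the intersection form.
It has at least one positive eigenvalue, and the fan is Lorentzian precisely when
it has only one.

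For the ``only if'' part, Theorem \ref{thm:main} reduces us to showing that a
modification of a locally Lorentzian surface is locally Lorentzian. At a point
below the graph, the local cone is the product of a one-dimensional fan and a
line. At a point on the graph, it is the modification of a Lorentzian fan along a
conewise linear function $\psi$. Its rays are generated by the vectors
$(u_i,\psi_i)$ and possibly by $-e_{n+1}$. Projecting \eqref{eq:matrix} to $\R^n$
shows that the new matrix restricts to $q$ on the old rays. Linear functions lie
in its kernel, and by subtracting a multiple of the last coordinate we can make any
function vanish on the new ray. Hence the number of positive eigenvalues is unchanged.

Now suppose that the matrix $q$ of $X$ has two orthogonal eigenvectors with
positive eigenvalues. If one of them has entries of both signs, call it $\phi$.
Otherwise we may take both to be nonnegative. They then have disjoint supports,
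and we let $\phi$ be their difference. In either case $\phi$ takes both signs, and
$(q\phi)_i$ has the same sign as $\phi_i$ for all $i$. We modify successively along
\[
\psi_1=(\phi-1)^+,\qquad\psi_2=(\phi-2)^+,\qquad\psi_3=(-\phi-1)^+,
\]
pulling $\phi$ back at each step. Denote the new coordinates by $t_1,t_2,t_3$.

We check that the three products are effective. The cycle $\psi_1\cdot X$ consists
of the level set $\phi=1$ and of the parts of the rays where $\phi\ge1$. Its weights
are positive on the former by convexity on each facet, and on the latter by the
choice of $\phi$. The same argument applies to $\psi_2$ on the first modification.
Here the vertical cells do not change the weight \eqref{eq:product} of a lifted ray,
since $\psi_2$ does not depend on $t_1$. Finally, the first two modifications change
nothing in the region $\phi<1$. So the argument for $\psi_1$ applies to $\psi_3$,
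with $-\phi$ in place of $\phi$.

Let $Y\subset\R^3$ be the image of the last modification under $(t_1,t_2,t_3)$. We
have $t_3=0$ where $\phi>-1$, and $t_1=t_2=0$ where $\phi<1$. Thus $Y$ lies in the
union of the plane $t_3=0$ and the $t_3$-axis. A ray on which $\phi$ is negative
gives the point $(0,0,1)\in Y$. The first vertical cell over a ray on which $\phi$
is positive gives all points $(t_1,t_2,0)$ with $t_2\ge0$ and $t_1\le t_2+1$. Hence
$Y$ has dimension two, but it has dimension at most one near $(0,0,1)$. So $Y$ is
not pure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK} K.~Adiprasito, J.~Huh and E.~Katz, \emph{Hodge theory for
combinatorial geometries}, Ann. of Math. \textbf{188} (2018), 381--452.

\bibitem{AR} L.~Allermann and J.~Rau, \emph{First steps in tropical intersection
theory}, Math. Z. \textbf{264} (2010), 633--670.

\bibitem{ADT} D.~Antolini, S.~Dewar and S.~Tanigawa, \emph{Dilworth truncations and
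Hadamard products of linear spaces}, arXiv:2508.04798.

\bibitem{ADH} F.~Ardila, G.~Denham and J.~Huh, \emph{Lagrangian geometry of
matroids}, J. Amer. Math. Soc. \textbf{36} (2023), 727--794.

\bibitem{BH} F.~Babaee and J.~Huh, \emph{A tropical approach to a generalized Hodge
conjecture for positive currents}, Duke Math. J. \textbf{166} (2017), 2749--2813.

\bibitem{BG} R.~Bieri and J.~R.~J.~Groves, \emph{The geometry of the set of
characters induced by valuations}, J. Reine Angew. Math. \textbf{347} (1984),
168--195.

\bibitem{BJSST} T.~Bogart, A.~Jensen, D.~Speyer, B.~Sturmfels and R.~Thomas,
\emph{Computing tropical varieties}, J. Symbolic Comput. \textbf{42} (2007), 54--73.

\bibitem{BL} P.~Br\"and\'en and J.~Leake, \emph{Lorentzian polynomials on cones},
preprint, 2023.

\bibitem{Ca} D.~Cartwright, \emph{Combinatorial tropical surfaces}, preprint, 2015.

\bibitem{CP} D.~Cartwright and S.~Payne, \emph{Connectivity of tropicalizations},
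Math. Res. Lett. \textbf{19} (2012), 1089--1095.

\bibitem{CR} Y.~Cid-Ruiz, \emph{When are tropical multidegrees positive?},
arXiv:2608.25987.

\bibitem{DFS} A.~Dickenstein, E.~M.~Feichtner and B.~Sturmfels, \emph{Tropical
discriminants}, J. Amer. Math. Soc. \textbf{20} (2007), 1111--1133.

\bibitem{EHL} C.~Eur, J.~Huh and M.~Larson, \emph{Stellahedral geometry of
matroids}, Forum Math. Pi \textbf{11} (2023), e24.

\bibitem{EL} C.~Eur and M.~Larson, \emph{Intersection theory of polymatroids},
Int. Math. Res. Not. (2024).

\bibitem{G+} F.~Gandini, M.~Hering, D.~Maclagan, F.~Mohammadi, J.~Rajchgot,
A.~K.~Wheeler and J.~Yu, \emph{Toric and tropical Bertini theorems in positive
characteristic}, arXiv:2111.13214.

\bibitem{HY} D.~Hathcock and J.~Yu, \emph{On the hypergraph connectivity of skeleta
of polytopes}, Discrete Comput. Geom. \textbf{69} (2023).

\bibitem{He} X.~He, \emph{Positivity of tropical multidegrees}, preprint, 2023.

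\bibitem{MY} D.~Maclagan and J.~Yu, \emph{Higher connectivity of tropicalizations},
Math. Ann. \textbf{384} (2022); arXiv:1908.05988.

\bibitem{Ne} P.~Nelson, \emph{Almost all matroids are nonrepresentable}, Bull. Lond.
Math. Soc. \textbf{50} (2018), 245--248.

\bibitem{Ro} D.~Ross, \emph{Lorentzian fans}, Int. Math. Res. Not. (2023);
arXiv:2304.13176.

\bibitem{Sp} D.~Speyer, \emph{Tropical linear spaces}, SIAM J. Discrete Math.
\textbf{22} (2008), 1527--1558.

\end{thebibliography}

\end{document}
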